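# The rainbow state is a thermofield double at any inhomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rainbow chain is a free-fermion chain whose hoppings decay as $e^{-h|x|}$. For $h\ll1$, its ground state has been identified with a thermofield double of a conformal field theory. Here we solve the lattice problem for every $h>0$. Far from the center and the ends, the state converges to the thermofield double of a translation-invariant Hamiltonian, given explicitly by elliptic functions of nome $e^{-h}$. We obtain the half-chain entropies with an error bounded uniformly in $h$ and in the system size, and show that the conformal entropy per site, $h/6$, has only exponentially small corrections. Finally, the solution is extended to an arbitrary central defect.

## I. Introduction

The entanglement entropy of a ground state is usually controlled by the boundary of the block [1]. In one dimension this area law is a theorem for gapped systems [2], while conformal field theory (CFT) gives a logarithmic violation at critical points [3]. A much stronger violation occurs in a chain of $2L$ free-fermion sites whose hoppings decay exponentially, at rate $h$, away from the center [4,5]. As $h\to\infty$ its ground state becomes a *rainbow* of concentric Bell pairs, with half-chain entropy $L\log 2$.

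Ramírez, Rodríguez-Laguna and Sierra [6] studied the opposite limit, $h\ll1$. From a continuum approximation supported by numerics, they concluded that the state is a thermofield double at temperature $h/2\pi$, with

$$S_L\simeq\frac16\log\frac{e^{hL}-1}{h}+c'. \tag{1}$$

CFT in curved space [7] later extended this formula to other blocks [8] and gave the continuum entanglement Hamiltonian [9,10]. The chain has also been used to compute accurate conformal spectra [11] and has been analyzed by WKB methods [12]. A central defect was treated in [13], by field theory for small $h$ and by strong-disorder renormalization for $h\to\infty$. To our knowledge, the entropy per site between these two limits is known only numerically, and the error of Eq. (1) has not been controlled.

The purpose of this paper is to remove the restriction on $h$. We compute the bulk correlations of the lattice ground state exactly and show that they are those of a thermofield double, with the Hamiltonian (28). We then prove that

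$$S_L=\frac{s(h)}{h}\,\log\frac{e^{hL}-1}{e^h-1}+O(1), \tag{2}$$

where $s(h)$ is given in closed form in Eq. (36). The error is bounded by a single constant for all $h>0$ and all $L\ge1$. As a consequence, in the limit $h\to0$, $L\to\infty$, the error of Eq. (1) vanishes if and only if $L\ll h\,e^{\pi^2/h}$.

Some of the ingredients have a history. The two-site self-similarity of exponential chains goes back to Wilson [14]. Ismail and Štampach [15] found the single-particle spectrum of the doubly infinite exponential chain using elliptic functions, although we shall not need their results. Differences of spectral projections were related to Hankel-type kernels by Pushnitski [16], and trace-ideal estimates were applied to free-fermion entropies in [17].

The paper is organized as follows. Section II reduces the problem to a single positive matrix. Section III contains the exact solution in the bulk. In Section IV we obtain the thermofield double, the entropies and the range of validity of the continuum approximation. Section V discusses the defect, and Section VI gives our conclusions. Three appendices contain the remaining estimates.

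## II. Model and Notation

### A. The rainbow chain

Let us number the sites of each half by $j=1,\dots,L$, starting from the center, with fermions $c_j$ on the right and $\bar c_j$ on the left. The Hamiltonian is

$$H=-\frac g2\,c_1^\dagger\bar c_1-\frac12\sum_{j=1}^{L-1}q^{\,j-1/2}\left(c_j^\dagger c_{j+1}+\bar c_j^\dagger\bar c_{j+1}\right)+\mathrm{h.c.},\qquad q=e^{-h}. \tag{3}$$

The model of [6] has $g=1$ and $q=\alpha^2$. We keep $g>0$ arbitrary for use in Section V. An open chain of even length with nonzero hoppings has no zero mode, so the ground state is unique.

Let $T$ be the symmetric $L\times L$ hopping matrix with $T_{j,j+1}=q^{j-1/2}$. Let $e$ be the first basis vector, and $Z$ the diagonal matrix with entries $z_j=(-1)^{j-1}$. The modes that are even or odd under reflection have single-particle Hamiltonians $-\frac12(T\pm g\,ee^T)$.

Put $U=\mathrm{sign}(T+g\,ee^T)$. Since $ZTZ=-T$, we have $\mathrm{sign}(T-g\,ee^T)=-ZUZ$. We split $U$ into the parts connecting sites at odd and at even distance:

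$$U=V+ZA,\qquad V=\tfrac12(U-ZUZ),\qquad ZA=\tfrac12(U+ZUZ). \tag{4}$$

With $d_j=z_j\bar c_j$, the ground state correlations are

$$\langle c_j^\dagger c_l\rangle=\tfrac12(1+V)_{jl},\qquad \langle d_j^\dagger d_l\rangle=\tfrac12(1-V)_{jl},\qquad\langle c_j^\dagger d_l\rangle=\tfrac12A_{jl}. \tag{5}$$

### B. Entropies

The identity $U^2=1$ implies $V^2+A^2=1$. The correlation-matrix formula [18] therefore gives the Rényi entropies of one half as

$$S_L^{(n)}=\mathrm{Tr}\,f_n(A),\qquad f_n(\lambda)=\frac{\log[\nu^n+(1-\nu)^n]}{1-n},\qquad \nu=\frac{1-\sqrt{1-\lambda^2}}2 . \tag{6}$$

The von Neumann entropy $S_L$ is the limit $n\to1$. We take $\frac12\le n<\infty$, so that $f_n$ is continuously differentiable on $[0,1]$, with $f_n(0)=0$.

For a real, symmetric, invertible matrix $X$,

$$\mathrm{sign}\,X=\frac2\pi\int_0^\infty \mathrm{Re}\,(X-i\omega)^{-1}\,d\omega . \tag{7}$$

Write $(T-i\omega)^{-1}e=y_++iy_-$. The vector $y_+=T(T^2+\omega^2)^{-1}e$ lives on the even sites, and $y_-=\omega(T^2+\omega^2)^{-1}e$ on the odd ones. Define $\mu_L(\omega)=e^Ty_-$. By the rank-one resolvent formula, half the difference of the resolvents of $T\pm g\,ee^T$ equals $-g\,(y_++iy_-)(y_++iy_-)^T/(1+g^2\mu_L^2)$. Hence

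$$A=\frac2\pi\int_0^\infty\frac{g\,d\omega}{1+g^2\mu_L^2}\left(y_+y_+^T+y_-y_-^T\right). \tag{8}$$

In particular, $0\le A\le1$.

### C. Elliptic functions

Let $\kappa$ be the elliptic modulus with nome $q$, and $\kappa'=\sqrt{1-\kappa^2}$. The corresponding complete elliptic integrals satisfy $K'/K=h/\pi$. To a lattice momentum $k$ we associate $u=\frac{2K}{\pi}(k+\frac\pi2)$. The Fourier series of the Jacobi functions [19] then read, with $r>0$,

$$\begin{aligned}
\kappa\,\mathrm{sn}\,u&=\frac\pi K\sum_{r\ \rm odd}\frac{(-1)^{(r-1)/2}\cos rk}{\sinh(rh/2)},\\
\kappa\,\mathrm{cn}\,u&=-\frac\pi K\sum_{r\ \rm odd}\frac{(-1)^{(r-1)/2}\sin rk}{\cosh(rh/2)},\\
\mathrm{dn}\,u&=\frac\pi{2K}+\frac\pi K\sum_{r\ \rm even}\frac{(-1)^{r/2}\cos rk}{\cosh(rh/2)}.
\end{aligned} \tag{9}$$

## III. Arbitrary Inhomogeneity: Exact Solution in the Bulk

### A. A continued fraction

Removing the first site from $T$ leaves $q$ times the matrix of a chain of length $L-1$. Taking a Schur complement, we get

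$$\frac1{\mu_L(\omega)}=\omega+\mu_{L-1}(\omega/q),\qquad\mu_0=0 . \tag{10}$$

Thus $\mu_L=1/(x_1+1/(x_2+\dots+1/x_L))$, where

$$x_j=\omega q^{1-j},\qquad \sum_{j=1}^Lx_j=\omega\Lambda,\qquad \Lambda\equiv\frac{e^{hL}-1}{e^h-1}. \tag{11}$$

The length $\Lambda$ is the lattice counterpart of the stretched length $\tilde L$ of [6]. We need four properties of $\mu_L$, all uniform in $h$ and $L$.

*Size.* By its definition, $\mu_L/\omega$ is nonincreasing and $\omega\mu_L$ is nondecreasing. As $\omega\to0$, we have $\mu_L\sim x_2+x_4+\dots+x_L$ for even $L$, and $1/\mu_L\sim x_1+x_3+\dots+x_L$ for odd $L$. Therefore

$$\mu_L\le1/\omega,\qquad \mu_L\le\omega\Lambda\ \ (L\text{ even}),\qquad 1/\mu_L\le\omega\Lambda\ \ (L\text{ odd}). \tag{12}$$

*Smoothness.* Let $\varphi(t)=\log\mu_L(e^t)$. The same monotonicity gives $|\varphi'|\le1$. Moreover, $\mu_L$ maps the right half-plane into itself, so $\varphi$ is analytic in $|\mathrm{Im}\,t|<\pi/2$ with $|\mathrm{Im}\,\varphi|<\pi/2$. By the interior estimates for bounded harmonic functions, each derivative of $\varphi$ is bounded on the real axis by an absolute constant. Pointwise limits inherit these bounds.

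*Convergence.* Write $\mu_L=P_L/Q_L$. Both sequences obey $Y_j=x_jY_{j-1}+Y_{j-2}$, with $Q_0=P_{-1}=1$ and $Q_{-1}=P_0=0$. By induction,

$$|P_{L+1}Q_L-P_LQ_{L+1}|=1,\qquad Y_{L+1}Y_L=\sum_{j=1}^{L+1}x_jY_{j-1}^2\quad(Y=P,Q).$$

Now $Q_j\ge1$ for even $j$, $P_j\ge1$ for odd $j$, and $x_j$ increases with $j$. So both $Q_{L+1}Q_L$ and $P_{L+1}P_L$ are at least $\omega\Lambda/2$. The inequality $|\log(a/b)|\le|a-b|/\sqrt{ab}$ then gives $|\log(\mu_{L+1}/\mu_L)|\le2/(\omega\Lambda)$. All later convergents lie between two consecutive ones, so a limit $\mu_\infty>0$ exists and

$$|\log(\mu_L/\mu_\infty)|\le\frac2{\omega\Lambda}. \tag{13}$$

*Periodicity at low frequency.* By Eq. (10), the function

$$\eta(\omega)\equiv-\log[\mu_\infty(\omega)\mu_\infty(q\omega)]=\log[1+q\omega/\mu_\infty(\omega)]$$

is positive and increasing. We have $\log\mu_\infty(q^2\omega)-\log\mu_\infty(\omega)=\eta(\omega)-\eta(q\omega)$. Iterating this produces an alternating series with decreasing terms, whose sum lies between $0$ and $\eta(\omega)$. Hence $p(\omega)=\lim_{m\to\infty}\mu_\infty(q^{2m}\omega)$ exists, and

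$$p(q^2\omega)=p(\omega),\qquad p(\omega)\,p(q\omega)=1,\qquad0\le p(\omega)-\mu_\infty(\omega)\le q\omega . \tag{14}$$

Together with the bound on the first derivative, this implies $|\log p|\le h/2$.

### B. Existence of the bulk limit

By the *bulk limit* we mean $j\to\infty$ with fixed parity and $L-j\to\infty$, at fixed $h$ and $g$. In this subsection, constants may depend on $h$ and $g$.

Let $G=(T+g\,ee^T-i\omega)^{-1}$. Define $a_1=ig$, $a_{j+1}=1/(x_j+a_j)$ and $b_j=\mu_{L-j}(x_{j+1})$. Eliminating sites from both ends of the tridiagonal matrix gives, for $r\ge0$,

$$G_{j,j+r}=i(-i)^rq^{1-j-r/2}\,\Pi_r,\qquad \Pi_r=\frac{b_jb_{j+1}\cdots b_{j+r-1}}{x_j+a_j+b_j}. \tag{15}$$

With $x=x_j$ as the integration variable, Eq. (7) becomes

$$U_{j,j+r}=\frac2\pi\,q^{-r/2}\int_0^\infty \mathrm{Re}\left[i(-i)^r\,\Pi_r\right]dx . \tag{16}$$

At fixed $x$, each $b_{j+m}$ converges in the bulk limit, by Eq. (13). For $a_j$ we write $a_j=\xi'/\xi$, where

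$$\binom{\xi}{\xi'}=M(qx)M(q^2x)\cdots M(q^{j-1}x)\binom1{ig},\qquad M(y)=\begin{pmatrix}y&1\\1&0\end{pmatrix}. \tag{17}$$

Since $M(0)^2=1$ and $\sum_m q^m<\infty$, this product converges along each parity of $j$. For $x\le1$ it equals $M(0)^{j-1}+O(x)$, uniformly in $j$.

We also have $|\xi|\ge\min(1,g)$, $|\mathrm{Im}\,a_j|=g/|\xi|^2$, $\mathrm{Re}\,a_j\ge0$, and $|a_j|\le1/(qx)$ for $j\ge2$. It follows that, for all $x>0$,

$$|x+a_j+b_j|\ge c\,(1+x+b_j),\qquad |a_j(x)-a_j(0)|\le Cx .$$

Furthermore, Eq. (10) gives $b_lb_{l+1}\le1$ and $b_{j+m}\le q^{m+1}/x$.

For $r\le3$, these inequalities bound the integrand of Eq. (16) by $C/(1+x^2)$. For $r\ge4$, group the factors $b_l$ in pairs starting from the last one, and absorb a possible unpaired $b_j$ in the denominator. Applying both bounds to the last four factors, we find

$$|\Pi_r|\le C\min\{1,(q^r/x)^4\}. \tag{18}$$

By dominated convergence, $U_{j,j+r}$ has a bulk limit that depends only on $r$ and the parity of $j$. Moreover, $|U_{j,j+r}|\le Cq^{r/2}$ uniformly in $j$ and $L$. Matrix products therefore pass to the limit, which still satisfies $U^2=1$ and $A\ge0$.

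The limit retains a memory of the central link. Equation (15) implies $G_{j+1,j+r}=iq^{-1/2}(x+a_j)\,G_{j,j+r}$ for $r\ge1$. Replacing $x+a_j$ by $a_j(0)$ and bounding the error with Eq. (18), we obtain

$$U_{j+1,j+r}=q^{-1/2}\,U_{j,j+r}\times\begin{cases}-g,&j\text{ odd}\\ 1/g,&j\text{ even}\end{cases}\quad+\ O(q^{3r/2}). \tag{19}$$

### C. Closed form of the correlations

The matrix $U$ commutes with $T+g\,ee^T$. In the bulk, for $r\ge1$, this reads

$$q^{-1}U_{j-1,j+r}+U_{j+1,j+r}=q^{r-1}U_{j,j+r-1}+q^rU_{j,j+r+1}. \tag{20}$$

Write the limit as $U_{j,j+r}=m_r+z_jm'_r$. Equation (20) states that $m_r\sinh(rh/2)$ and $m'_r\cosh(rh/2)$ change sign under $r\to r+2$. Hence there are four real constants $B_0,B_1,B_2,\tau$ such that

$$U_{j,j+r}=\begin{cases}B_0\,\delta_{r0}+\dfrac\pi{2K}\,\dfrac{(-1)^{r/2}z_j\,\tau}{\cosh(rh/2)},&r\text{ even},\\[3mm]
\dfrac{\pi}{2K}(-1)^{(r-1)/2}\left[\dfrac{B_1}{\sinh(rh/2)}+\dfrac{z_jB_2}{\cosh(rh/2)}\right],&r\text{ odd}.\end{cases} \tag{21}$$

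Inserting this in Eq. (19) and letting $r\to\infty$ through even values yields

$$B_1-B_2=g\tau,\qquad B_1+B_2=\tau/g . \tag{22}$$

By Eq. (9), in momentum space

$$U=B_0+B_1\kappa\,\mathrm{sn}\,u+Z\,(\tau\,\mathrm{dn}\,u-iB_2\kappa\,\mathrm{cn}\,u). \tag{23}$$

The operator $Z$ shifts $k$ by $\pi$, which reverses the signs of sn and cn and preserves dn. Using $B_1^2-B_2^2=\tau^2$, we get

$$(U-B_0)^2=B_1^2\kappa^2\,\mathrm{sn}^2u+\tau^2\,\mathrm{dn}^2u+B_2^2\kappa^2\,\mathrm{cn}^2u=\tau^2+\kappa^2B_2^2 .$$

If $B_0\ne0$, this and $U^2=1$ would force $U=\pm1$ and $A=\pm Z$, which contradicts $A\ge0$. So $B_0=0$ and $\tau^2+\kappa^2B_2^2=1$. Positivity of $A$ fixes the sign of $\tau$, and we arrive at

$$A=\tau\,\mathrm{dn}\,u,\qquad \tau=\left[1+\frac{\kappa^2}4\left(g-\frac1g\right)^2\right]^{-1/2}. \tag{24}$$

Equations (5), (21), (22) and (24), with Wick's theorem, determine all bulk correlation functions.

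For $g=1$ we have $\tau=B_1=1$ and $B_2=0$, so $V=\kappa\,\mathrm{sn}\,u$ and $A=\mathrm{dn}\,u$. In real space, the density is $1/2$ and

$$\langle c_j^\dagger c_{j+r}\rangle=\frac\pi{4K}\frac{\sin(\pi r/2)}{\sinh(rh/2)}\quad(r\ne0),\qquad\langle c_j^\dagger d_{j+r}\rangle=\frac\pi{4K}\frac{\cos(\pi r/2)}{\cosh(rh/2)} . \tag{25}$$

For every $h$, the dependence on $r$ is that of a CFT thermofield double at temperature $h/2\pi$. The lattice changes only the amplitude, from $h/2\pi$ to $\pi/4K$.

## IV. Entanglement Structure

### A. Entanglement Hamiltonian and thermofield double

Let $g=1$. In the bulk, each momentum $k$ carries one fermion, shared between $c_k$ and $d_k$ with probabilities $(1\pm\kappa\,\mathrm{sn}\,u)/2$ and a positive relative amplitude. The limiting state is therefore

$$|\psi\rangle\propto\prod_k\left(d_k^\dagger+e^{-\epsilon(k)/2}c_k^\dagger\right)|0\rangle=\sum_me^{-E_m/2}\,|m\rangle_R\,|\bar m\rangle_L . \tag{26}$$

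Here $|m\rangle$ is an eigenstate of $H_E=\sum_k\epsilon(k)c_k^\dagger c_k$ with energy $E_m$, and $|\bar m\rangle$ is its particle-hole conjugate. The dispersion is

$$\epsilon(k)=-2\,\mathrm{artanh}(\kappa\,\mathrm{sn}\,u)=-4\sum_{r\ \rm odd}\frac{\cos rk}{r\sinh(rh/2)} . \tag{27}$$

The series follows by integrating $\partial_u\,\mathrm{artanh}(\kappa\,\mathrm{sn}\,u)=\kappa\,\mathrm{sn}(u+K)$ with Eq. (9).

Thus, **for every $h>0$, the bulk of the rainbow state is the thermofield double, at unit temperature, of**

$$H_E=-\sum_j\ \sum_{r=1,3,5,\dots}\frac{2}{r\sinh(rh/2)}\left(c_j^\dagger c_{j+r}+\mathrm{h.c.}\right). \tag{28}$$

This Hamiltonian is translation invariant, and its hoppings decay exponentially with distance.

As $h\to0$, Eq. (27) gives $h\,\epsilon(k)\to2\pi(|k|-\pi/2)$, the linear dispersion at inverse temperature $2\pi/h$ found in [6]. As $h\to\infty$ it gives $\epsilon\simeq-8e^{-h/2}\cos k\to0$, and Eq. (26) becomes the product of concentric Bell pairs.

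Since $(\partial_u\epsilon/2)^2=1-\kappa'^2\cosh^2(\epsilon/2)$, the density of entanglement levels per site is

$$\rho(\epsilon)=\frac1{4K\sqrt{1-\kappa'^2\cosh^2(\epsilon/2)}},\qquad|\epsilon|<\epsilon_{\max}=2\,\mathrm{artanh}\,\kappa . \tag{29}$$

For small $h$, this density is flat and corresponds to the spacing $2\pi^2/(hL)$ of [6], until one approaches the band edge $\epsilon_{\max}\simeq\pi^2/h$.

### B. Entropies of the finite chain

We now return to finite $L$ and arbitrary $g$. Let $f$ be a Lipschitz function on the real line, with Lipschitz constant $\|f\|$ and $f(0)=0$. We shall prove that, **for all $h>0$ and $L\ge1$,**

$$\left|\mathrm{Tr}\,f(A)-\frac{\langle f\rangle}{h}\log\Lambda\right|\le C\|f\|,\qquad\langle f\rangle\equiv\frac1K\int_0^Kf(\tau\,\mathrm{dn}\,u)\,du . \tag{30}$$

In this subsection and in Appendix A, constants depend only on $g$. Taking $f=f_n$, extended by constants outside $[0,1]$, we obtain

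$$S_L^{(n)}=\frac{s_n}{h}\,\log\frac{e^{hL}-1}{e^h-1}+O(1),\qquad s_n=\langle f_n\rangle, \tag{31}$$

uniformly in $h$ and $L$. This contains Eq. (2). The proof has three steps.

*Passing to frequency space.* Equation (8) writes $A$ as a Gram matrix. Its nonzero eigenvalues are therefore those of the integral operator built from the overlaps

$$y_+(\omega)\cdot y_+(\omega')=\frac{\omega\mu-\omega'\mu'}{\omega^2-\omega'^2},\qquad y_-(\omega)\cdot y_-(\omega')=\frac{\omega\mu'-\omega'\mu}{\omega^2-\omega'^2},\qquad y_+(\omega)\cdot y_-(\omega')=0,$$

where $\mu=\mu_L(\omega)$ and $\mu'=\mu_L(\omega')$. Put $\omega=e^t$ and $\tan\theta(t)=g\mu_L(e^t)$. Including the weight in Eq. (8) and the Jacobian, this operator is $N[\theta]=N_+\oplus N_-$, with kernels on $L^2(\mathbb R)$

$$N_\pm(t,t')=\frac1{2\pi}\left[\frac{\sin(\theta(t)+\theta(t'))}{\cosh\frac{t-t'}2}\pm\frac{\sin(\theta(t)-\theta(t'))}{\sinh\frac{t-t'}2}\right]. \tag{32}$$

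*Replacing the kernel by a periodic one.* Let $\theta_*(t)=\arctan[g\,p(e^t)]$, which has period $2h$. Let $t_0=-\log\Lambda$ and $W=[t_0,0]$. Set $\theta_0=0$ for even $L$ and $\theta_0=\pi/2$ for odd $L$. Equations (12)–(14) give

$$\begin{aligned}|\theta-\theta_0|&\le\max(g,1/g)\,e^{t-t_0}&&(t<t_0),\\ |\theta-\theta_*|&\le e^{t_0-t}+g\,e^t&&(t\in W),\\ |\theta|&\le g\,e^{-t}&&(t>0).\end{aligned} \tag{33}$$

The kernels (32) vanish when $\theta\equiv0$ or $\theta\equiv\pi/2$, so only the window $W$ contributes at leading order. Let $N_I$ be the restriction of $N[\theta_*]$ to an interval $I$. In Appendix A we derive the trace-norm bounds

$$\|N[\theta]-N_W\|_1\le C,\qquad\|N_{I\cup I'}-N_I\oplus N_{I'}\|_1\le C, \tag{34}$$

the second for any two adjacent bounded intervals.

The eigenvalues of two self-adjoint trace-class operators $X,Y$, padded with zeros, can be paired so that their distances add up to at most $\|X-Y\|_1$ [20]. Hence $|\mathrm{Tr}f(X)-\mathrm{Tr}f(Y)|\le\|f\|\,\|X-Y\|_1$. Defining $F(I)=\mathrm{Tr}f(N_I)$, we see that $\mathrm{Tr}f(A)=F(W)$ and that $F$ is additive over adjacent intervals, both up to an error $C\|f\|$.

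*Identifying the slope.* By periodicity, $F_m=F([-2hm,0])$ satisfies $|F_{m+m'}-F_m-F_{m'}|\le C\|f\|$. Fekete's subadditivity lemma, applied to $C\|f\|\pm F_m$, gives a number $\sigma_f$ with

$$|F_m-2hm\,\sigma_f|\le C\|f\|\qquad\text{for all }m. \tag{35}$$

The window $W$ consists of whole periods and a remainder $J$ shorter than $2h$. At fixed $h$ the remainder contributes a bounded amount, so $\mathrm{Tr}f(A)/L\to h\sigma_f$.

On the other hand, Section III shows that $(A^m)_{jj}\to\langle\lambda^m\rangle$ in the bulk, and these entries lie in $[0,1]$. Polynomial approximation then gives $\mathrm{Tr}f(A)/L\to\langle f\rangle$. Therefore $\sigma_f=\langle f\rangle/h$.

It remains to bound the remainder uniformly in $h$. Equation (35) with $f(\lambda)=|\lambda|$ and $m=1$ gives $\|N_{[-2h,0]}\|_1\le2+C$. Restriction does not increase the trace norm, so $|F(J)|\le(2+C)\|f\|$. Finally, $|\sigma_f|\,|J|\le2\|f\|$. This proves Eq. (30).

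### C. The entropy per site

Let $g=1$ again. Then $f_1(\mathrm{dn}\,u)=\log(2/\mathrm{dn}\,u)-\kappa\,\mathrm{sn}\,u\ \mathrm{artanh}(\kappa\,\mathrm{sn}\,u)$. The identity $\mathrm{dn}\,u\ \mathrm{dn}(u+K)=\kappa'$ shows that $\log\mathrm{dn}\,u$ has mean $\frac12\log\kappa'$. The mean of the second term follows from Parseval's formula with Eqs. (9) and (27). The coefficient of the volume law, $s\equiv s_1$, is thus

$$s(h)=\log2-\frac12\log\kappa'-\frac\pi K\sum_{m=0}^\infty\frac{(-1)^m}{(2m+1)\sinh^2\left[(m+\frac12)h\right]} . \tag{36}$$

Its two limits are

$$s(h)=\begin{cases}\dfrac h6+\left(\dfrac{\pi^2}h-\dfrac{2h}3-\dfrac{2h}{\pi^2}\right)e^{-\pi^2/h}+O\!\left(h^{-1}e^{-2\pi^2/h}\right),&h\to0,\\[3mm]\log2-4e^{-h}+O(e^{-2h}),&h\to\infty.\end{cases} \tag{37}$$

The second line follows from $\kappa^2=16q+O(q^2)$ and $K=\pi/2+O(q)$. The first is derived in Appendix C. It shows that the conformal value $h/6$ receives no correction at any order in $h$. This explains why Eq. (1) was found to work well beyond the weakly inhomogeneous regime [6].

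The same holds for the Rényi entropies. Write $s_n=\int\rho(\epsilon)f_n(1/\cosh\frac\epsilon2)\,d\epsilon$. For $|\epsilon|<\epsilon_{\max}/2$, the density (29) equals $h/2\pi^2$ up to terms exponentially small in $1/h$. On the rest of the band, $f_n$ itself is exponentially small. Since $\int_{\mathbb R}f_n(1/\cosh\frac\epsilon2)\,d\epsilon=\frac{\pi^2}6(1+\frac1n)$, we get $s_n=\frac h{12}(1+\frac1n)$ up to exponentially small terms.

### D. Validity of the continuum approximation

In Appendix B we show that the $O(1)$ term of Eq. (31) converges when $h\to0$ and $L\to\infty$ with fixed parity. The limit does not depend on the relative rate of the two. Letting $h\to0$ first identifies it with the constant $c'_n$ of the uniform open chain [21], defined by $S_L^{(n)}=\frac1{12}(1+\frac1n)\log L+c_n'+o(1)$. Therefore

$$S_L^{(n)}=\frac{s_n(h)}h\log\frac{e^{hL}-1}h+c'_n+o(1). \tag{38}$$

By Eq. (37), the true entropy exceeds the prediction (1) by

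$$\frac{\pi^2}{h}\,e^{-\pi^2/h}\,L\,(1+o(1))+o(1).$$

Equation (1), including its constant, is thus asymptotically exact if and only if $L/(h\,e^{\pi^2/h})\to0$. This range is exponentially larger than the scaling regime $L\sim1/h$ in which the formula was derived.

## V. Extension to a central defect

Equations (24) and (31) hold for any central hopping $g$. The entropies per site and the bulk entanglement energies are

$$s_n(h,g)=\frac1K\int_0^Kf_n(\tau\,\mathrm{dn}\,u)\,du,\qquad\cosh\frac\epsilon2=\frac1{\tau\,\mathrm{dn}\,u}. \tag{39}$$

The volume law therefore holds for all $h,g>0$. Any $g\ne1$ opens a gap around $\epsilon=0$ in the bulk entanglement spectrum, with edges at $\cosh(\epsilon/2)=1/\tau$. The symmetry $g\leftrightarrow1/g$, observed in [13], is exact for $s_n$ at every $h$.

The two limits studied in [13] provide independent checks.

For $h\to0$ at fixed $g$, the parameter $\tau$ tends to the transmission amplitude $2g/(1+g^2)$. Then $6s/h$ tends to $\frac3{\pi^2}\int_{\mathbb R} f_1(\tau/\cosh\frac\epsilon2)\,d\epsilon$, the effective central charge of Eisler and Peschel [22].

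For $h\to\infty$, put $g=e^{-h(\gamma-1/2)}$ as in [13]. Then $\mathrm{dn}\,u\to1$, and $\tau^2$ tends to $1$ for $0<\gamma<1$, to $1/5$ for $\gamma\in\{0,1\}$, and to $0$ otherwise. The corresponding entropies per site are

$$\log2,\qquad\tfrac12\log20-\tfrac2{\sqrt5}\,\mathrm{artanh}\tfrac2{\sqrt5},\qquad0 .$$

These agree with the values found there for the rainbow phase, the two transition points and the dimerized phases. Equation (39) gives the whole crossover between the two regimes.

## VI. Conclusions and further work

We have shown that the thermofield structure of the rainbow state does not rely on a continuum limit. At any inhomogeneity, the bulk of the ground state is the thermofield double of the Hamiltonian (28), which interpolates between the conformal theory and the concentric Bell pairs. The logarithmic law in the stretched length also holds for all $h$ and $L$, up to a bounded error, once the central charge is replaced by $6s(h)/h$. For small $h$, this number differs from one only by exponentially small terms.

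Our results determine the bulk state and the distribution of the entanglement levels. They do not give the individual levels of a finite chain, or its entanglement Hamiltonian near the center and the ends. The two-dimensional model of [6] also remains open. It decomposes into chains with exponential on-site potentials, which break the sublattice symmetry used here.

## Appendix A: Trace-norm estimates

Let $\theta$ and $\tilde\theta$ take values in $[0,\pi/2]$ and have their first three derivatives bounded by absolute constants. By Section III A, this covers all the angles in Eq. (33). Put $\delta(t)=\sup_{|s-t|\le1}|\theta(s)-\tilde\theta(s)|$. The Landau–Kolmogorov interpolation inequality bounds the first two derivatives of $\theta-\tilde\theta$ on $[t-1,t+1]$ by $C\delta(t)^{1/3}$.

For $|t-t'|\ge1$, the kernels (32) are $e^{-|t-t'|/2}$ times functions of $\theta(t)$, $\theta(t')$ and $t-t'$ with bounded derivatives. For $|t-t'|<1$, they are smooth functions of these variables and of the divided difference $\int_0^1\theta'(t'+s(t-t'))\,ds$. Writing $D=N_\pm[\theta]-N_\pm[\tilde\theta]$, we conclude that

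$$|N_\pm|+|\partial_tN_\pm|\le Ce^{-|t-t'|/2}, \tag{A1}$$

$$|D|+|\partial_tD|\le Ce^{-|t-t'|/2}\left[\delta(t)^{1/3}+\delta(t')^{1/3}\right]. \tag{A2}$$

On a rectangle with sides at most one, any kernel can be written as $D(t,t')=D(a,t')+\int_a^t\partial_sD(s,t')\,ds$, where $a$ is the left endpoint. The first term has rank one, and the second is a product of two Hilbert–Schmidt operators. The trace norm of this block is therefore at most $\sup|D|+\sup|\partial_tD|$. Larger blocks are bounded by summing over such rectangles.

For a block connecting two intervals with disjoint interiors, the sum of the bounds (A1) is at most a constant, whatever their lengths. This proves the second inequality in (34). It also bounds the blocks of $N[\theta]$ that connect any two of $(-\infty,t_0)$, $W$ and $(0,\infty)$.

For the three diagonal blocks, use Eq. (A2) with $\tilde\theta=\theta_0$, $\theta_*$ and $0$, respectively. By Eq. (33), on each of these intervals $\delta(t)\le Ce^{-d(t)}$, where $d(t)$ is the distance from $t$ to $\{t_0,0\}$. The sums are again bounded by a constant, which proves the first inequality in (34).

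## Appendix B: The additive constant

Let $R_f=\mathrm{Tr}f(A)-\sigma_f\log\Lambda$, with $f\in C^1[0,1]$ and $f(0)=0$. We show that $R_f$ converges as $h\to0$ and $L\to\infty$ with fixed parity. By Eq. (30) and the density of polynomials in $C^1$, it suffices to treat $f(\lambda)=\lambda^m$. Constants may now depend on $m$.

Let $\varrho[\theta](t)=\sum_\pm N_\pm^m(t,t)$, so that $\mathrm{Tr}A^m=\int\varrho[\theta]\,dt$. Changing one factor at a time and using Eqs. (A1) and (A2),

$$|\varrho[\theta](t)-\varrho[\tilde\theta](t)|\le C\sup_{t'}\,e^{-|t-t'|/4}\,\delta(t')^{1/3}. \tag{B1}$$

With Eq. (33), this gives $|\varrho[\theta]-\chi_W\,\varrho[\theta_*]|\le Ce^{-d(t)/4}$, where $\chi_W$ is the indicator function of $W$. In particular, the bounded, $2h$-periodic function $\varrho[\theta_*]$ has mean $\sigma_f$. Hence

$$R_f=\int\left(\varrho[\theta]-\chi_W\,\varrho[\theta_*]\right)dt+O(h). \tag{B2}$$

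The length of $W$ is at least $\log L$ and so diverges. Split the integral at the midpoint of $W$. The angles have the following limits.

1. Since $|\log p|\le h/2$, we have $\theta_*\to\arctan g$ uniformly.

2. At fixed $\omega=e^t$, the function $\mu_L$ tends to the positive root of $1/\mu=\omega+\mu$. This follows from Eqs. (10) and (13) and from $|\varphi'|\le1$.

3. At fixed $y=e^{t-t_0}=\sum_jx_j$, the largest $x_j$ tends to zero. We have $(Q_L,P_L)^T=M(x_1)\cdots M(x_L)(1,0)^T$, and
$$M(x_j)M(x_{j+1})=\exp\left[\tfrac12(x_j+x_{j+1})M(0)\right]+O(hx_{j+1}+x_{j+1}^2).$$
The errors add up to $o(1)$. So $\mu_L\to\tanh(y/2)$ for even $L$, and $\mu_L\to\coth(y/2)$ for odd $L$.

The derivative bounds make these limits locally uniform. By Eq. (B1), the integrand of Eq. (B2) then converges pointwise, at fixed $t$ in one half and at fixed $t-t_0$ in the other. Dominated convergence gives a limit for $R_f$ that depends only on $f$, $g$ and the parity of $L$.

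## Appendix C: Weak inhomogeneity expansion

Let $\Sigma$ be the sum in Eq. (36). The function $\pi/[2z\cos(\pi z/2)\sinh^2(hz/2)]$ decays exponentially on large contours that avoid its poles, so its residues add up to zero.

The poles at the odd integers contribute $-2\Sigma$. Evaluating the triple pole at $z=0$ and the double poles at $z=2\pi im/h$ gives

$$\Sigma=\frac{\pi^3}{8h^2}-\frac\pi{12}+\sum_{m=1}^\infty\frac1{\cosh(m\pi^2/h)}\left[\frac1{2\pi m^2}+\frac\pi{2hm}\tanh\frac{m\pi^2}h\right]. \tag{C1}$$

In terms of the complementary nome $\tilde q=e^{-\pi^2/h}$, we have [19]

$$K=\frac{\pi^2}{2h}\left[1+4\tilde q+O(\tilde q^2)\right],\qquad\kappa'=4\tilde q^{1/2}\left[1-4\tilde q+O(\tilde q^2)\right].$$

Substituting in Eq. (36),

$$s=\frac{\pi^2}{4h}+2\tilde q-\frac{2h}\pi(1-4\tilde q)\left[\frac{\pi^3}{8h^2}-\frac\pi{12}+\left(\frac1\pi+\frac\pi h\right)\tilde q\right]+O(\tilde q^2/h),$$

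which simplifies to the first line of Eq. (37).
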